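\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\KP}{K_P(\x)}

\title{$P$-Partitions and a Quasisymmetric Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{$P$-partition generating function} of a naturally labeled poset $P$ records the weakly increasing maps from $P$ to $\Z^+$. Liu and Weselcouch proved that it is an irreducible quasisymmetric function exactly when $P$ is connected. We give a short proof of this theorem directly from the definitions. The proof uses a derivation of the ring of quasisymmetric functions that acts on these generating functions by deleting one element of the poset.
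\end{abstract}

\maketitle

\section{Introduction}

For a finite, naturally labeled poset $P=(P,\prec)$, the \emph{$P$-partition generating function} $\KP$ is the sum of the monomials $\prod_{u\in P}x_{\theta(u)}$ over the order-preserving maps $\theta\colon P\to\Z^+$. It belongs to the ring $\QSym$ of quasisymmetric functions. In this paper, we give an elementary proof of the theorem of Liu and Weselcouch \cite[Theorem 4.19]{LW} that $\KP$ is irreducible in $\QSym$ if and only if $P$ is connected.

Splitting a poset into components factors its generating function, so the content of the theorem is that a connected poset admits no factorization. McNamara and Ward \cite{MW} raised this question for arbitrary labeled posets, and Hasebe and Tsujie \cite{HT} treated naturally labeled posets with a least or greatest element. The proof in \cite{LW}, which is the only one we know of for all naturally labeled posets, works in the quasisymmetric power sum basis of Ballantine, Daugherty, Hicks, Mason, and Niese \cite{BDHMN}. It takes the shortest terms in the expansion of $\KP$ found by Alexandersson and Sulzgruber \cite{AS}, applies a linear functional that vanishes on products, and shows by inclusion-exclusion that the resulting alternating sum counts \emph{zigzag labelings} of $P$. (Another alternating sum that detects connectedness appears in recent work of \v{C}ert\'ik \cite{Certik} on counting complexity.)

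From \cite{LW} we keep the idea of finding a functional that vanishes on products and is positive on connected posets. We obtain ours by iterating a derivation $D$ of $\QSym$ that lowers degree by one, vanishes in degree one, and satisfies
\[
D\KP=\sum_{v\text{ not minimal}}K_{P-v}(\x)+\sum_{v\text{ not maximal}}K_{P-v}(\x).
\]
By the Leibniz rule, $D^{n-1}$ kills every reducible homogeneous element of degree $n$. It does not kill $\KP$ when $P$ is connected of size $n$, because a connected graph can be dismantled one vertex at a time while staying connected. This argument needs no change of basis, Hopf algebra structure, or inclusion-exclusion, and it quotes no earlier result. It also gives the stronger statement, observed in \cite{LW}, that $\KP$ is not a linear combination of reducible homogeneous elements.

Operators like $D$ have been studied for other purposes. On symmetric functions, $\frac12D$ is the diagonal derivative $\nabla_0$ of Grinberg, Korniichuk, Molokanov, and Khomych \cite[Section 7]{GKMK}; see also Elias and Qi \cite[Section 6.2]{EQ}. Derivations of a similar form on quasi-shuffle algebras, of which $\QSym$ is an example, are constructed in \cite{BIM}. Our contribution is the deletion formula above and its application to irreducibility.

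In summary, Section 2 fixes notation, Section 3 constructs $D$, and Section 4 proves the deletion formula and the theorem.

\section{Preliminaries}

We first recall the few definitions that we need. For more background, see \cite{LW, Stanley}.

\subsection{Posets and $P$-partitions}

All posets are finite. A poset $P$ is \emph{connected} if it is nonempty and its Hasse diagram is connected. It is equivalent, and more convenient here, to use the \emph{comparability graph}, which joins $u$ and $v$ whenever $u\prec v$. For $v\in P$, we write $P-v$ for the subposet induced on $P\setminus\{v\}$. Its comparability graph is that of $P$ with the vertex $v$ removed.

\begin{defn}
A \emph{$P$-partition} is a map $\theta\colon P\to\Z^+$ such that $\theta(u)\leq\theta(v)$ whenever $u\prec v$. We set $\x_\theta=\prod_{u\in P}x_{\theta(u)}$ and
\[
\KP=\sum_{P\text{-partitions }\theta}\x_\theta.
\]
\end{defn}

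A partition of a disjoint union is chosen independently on the two parts, so
\begin{equation}\label{eq:union}
K_{P\sqcup Q}(\x)=\KP\,K_Q(\x).
\end{equation}

\subsection{Quasisymmetric functions}

Let $\gamma=(\gamma_1,\gamma_2,\dots)$ be a sequence of nonnegative integers with finite sum. Write $\x^\gamma=x_1^{\gamma_1}x_2^{\gamma_2}\cdots$, and let $\gamma^+$ be the composition obtained by erasing the zeros of $\gamma$. A power series $f=\sum_\gamma c(\gamma)\x^\gamma\in\C[[\x]]$ of bounded degree is \emph{quasisymmetric} if $c(\gamma)$ depends only on $\gamma^+$. Examples include $\KP$ and the monomial quasisymmetric functions $M_\alpha=\sum_{\gamma^+=\alpha}\x^\gamma$.

These series form a graded integral domain $\QSym=\bigoplus_{n\geq0}\QSym_n$ with $\QSym_0=\C$. Comparing the terms of lowest and highest degree in a product shows that the factors of a nonzero homogeneous element are homogeneous. Such an element is therefore reducible exactly when it is a product of two homogeneous elements of positive degree.

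\section{A derivation on $\QSym$}

In this section, we define $D$ and show that its powers give a test for irreducibility.

A quasisymmetric function can be differentiated with respect to one of its variables, or with respect to a new variable inserted into the list. We index the second kind of derivative by half-integers.

\begin{defn}
For $f\in\QSym$, let
\begin{align*}
\partial_if&=\frac{\partial f}{\partial x_i}&&(i=1,2,\dots),\\
\partial_{i+1/2}f&=\frac{\partial}{\partial t}f(x_1,\dots,x_i,t,x_{i+1},\dots)\Big|_{t=0}&&(i=0,1,\dots).
\end{align*}
We then define
\[
D_i=2\partial_i-\partial_{i-1/2}-\partial_{i+1/2}\qquad\text{and}\qquad D=\sum_{i\geq1}D_i.
\]
\end{defn}

\begin{lemma}\label{lem:derivation}
The operator $D$ is a well-defined derivation of $\QSym$. It maps $\QSym_n$ to $\QSym_{n-1}$ for $n\geq1$, and it vanishes on $\QSym_1$.
\end{lemma}

\begin{proof}
Let $f=\sum_\gamma c(\gamma)\x^\gamma\in\QSym$. The coefficient of $\x^\gamma$ in $D_if$ is
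\begin{equation}\label{eq:coeff}
2(\gamma_i+1)\,c(\dots,\gamma_i+1,\dots)-c(\dots,1,\gamma_i,\dots)-c(\dots,\gamma_i,1,\dots),
\end{equation}
where the dots stand for the entries of $\gamma$ before and after $\gamma_i$. If $\gamma_i=0$, then the three values of $c$ agree by quasisymmetry, and \eqref{eq:coeff} is zero. Hence $D_if$ is divisible by $x_i$. It follows that only finitely many $i$ contribute to any given monomial, so $Df$ is well defined, and that $Df$ has no constant term.

If $\gamma_i$ is the $j$th nonzero entry of $\gamma$, then \eqref{eq:coeff} depends only on $\gamma^+$ and $j$. Summing over $j$ shows that $Df$ is quasisymmetric. Each $D_i$ lowers degree by one, so $D$ does too. In particular, if $f\in\QSym_1$, then $Df$ is constant and hence zero.

Finally, each $\partial_r$ is linear and obeys the product rule, so $D_i(fg)=(D_if)g+f(D_ig)$. All three terms are divisible by $x_i$, so we may sum over $i$ to get $D(fg)=(Df)g+f(Dg)$.
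\end{proof}

\begin{example}\label{ex:degree2}
By \eqref{eq:coeff}, $DM_2=4M_1$ and $DM_{11}=-2M_1$. Thus $D$ kills $M_1^2=M_2+2M_{11}$.
\end{example}

The same cancellation occurs in every degree.

\begin{lemma}\label{lem:products}
If $f\in\QSym_k$ and $g\in\QSym_l$ with $k,l\geq1$, then $D^{k+l-1}(fg)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derivation}, $D^{k-1}f\in\QSym_1$, so $D^kf=0$. Likewise $D^lg=0$. In the Leibniz expansion
\[
D^{k+l-1}(fg)=\sum_{p+q=k+l-1}\binom{k+l-1}{p}(D^pf)(D^qg),
\]
every term has $p\geq k$ or $q\geq l$ and therefore vanishes.
\end{proof}

\section{Irreducibility of $\KP$}

By Lemma~\ref{lem:products}, our task is to show that $D^{n-1}\KP\neq0$ for a connected poset $P$ of size $n$. We first compute $D\KP$ and then iterate.

\subsection{Deleting an element}

Write $[S]$ for $1$ if the statement $S$ is true and $0$ otherwise. For $v\in P$, let
\[
w_P(v)=[v\text{ is not minimal}]+[v\text{ is not maximal}].
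\]
This number is positive whenever $v$ is comparable to another element of $P$.

\begin{lemma}\label{lem:deletion}
For any poset $P$,
\[
D\KP=\sum_{v\in P}w_P(v)\,K_{P-v}(\x).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(v,\theta)$ where $v\in P$ and $\theta$ is a $(P-v)$-partition. For such a pair, let
\[
a=\max_{u\prec v}\theta(u)\qquad\text{and}\qquad b=\min_{u\succ v}\theta(u),
\]
with $a=0$ if $v$ is minimal and $b=\infty$ if $v$ is maximal. If $u\prec v\prec u'$, then $u\prec u'$ in $P-v$, so $a\leq b$. Extending $\theta$ by $v\mapsto r$, for a real number $r>0$, gives an order-preserving map on $P$ exactly when $a\leq r\leq b$.

We claim that for every $r\in\{\frac12,1,\frac32,\dots\}$,
\begin{equation}\label{eq:partial}
\partial_r\KP=\sum_{(v,\theta)}[a\leq r\leq b]\,\x_\theta.
\end{equation}
If $r$ is an integer, then differentiating the monomial of a $P$-partition by $x_r$ amounts to choosing an element $v$ with value $r$ and removing its factor. If $r=i+\frac12$, then $K_P(x_1,\dots,x_i,t,x_{i+1},\dots)$ enumerates the order-preserving maps $P\to\Z^+\cup\{r\}$ with $t$ marking the value $r$, and its coefficient of $t$ comes from the maps that send exactly one element $v$ to $r$. This proves \eqref{eq:partial} in both cases.

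Since $a$ and $b$ are integers or $\infty$ and $a\leq b$, for every $i\in\Z^+$ we have
\begin{align*}
[a\leq i\leq b]-[a\leq i-\tfrac12\leq b]&=[i=a],\\
{}[a\leq i\leq b]-[a\leq i+\tfrac12\leq b]&=[i=b].
\end{align*}
By \eqref{eq:partial}, the pair $(v,\theta)$ therefore contributes $([i=a]+[i=b])\,\x_\theta$ to $D_i\KP$. Summing over $i\geq1$, it contributes $([a\neq0]+[b\neq\infty])\,\x_\theta=w_P(v)\,\x_\theta$ to $D\KP$.
\end{proof}

\begin{example}
Let $P$ consist of one element lying below two incomparable elements. Then $\KP=M_3+M_{12}+2M_{21}+2M_{111}$, and \eqref{eq:coeff} gives
\[
D\KP=3M_2+4M_{11}=(M_2+2M_{11})+2(M_2+M_{11}).
\]
The first summand on the right comes from the antichain left by deleting the minimal element. The second comes from the two chains left by deleting a maximal element. By Example~\ref{ex:degree2}, $D^2\KP=4M_1$.
\end{example}

\subsection{Connected posets}

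The coefficients in Lemma~\ref{lem:deletion} are nonnegative, so nothing cancels when we apply it repeatedly.

\begin{lemma}\label{lem:positive}
Let $P$ be a poset of size $n\geq1$. Then $D^{n-1}\KP=d(P)M_1$ for an integer $d(P)\geq0$. If $P$ is connected, then $d(P)>0$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $\KP=M_1$ and $d(P)=1$. If $n\geq2$, then Lemma~\ref{lem:deletion} gives the first claim with
\begin{equation}\label{eq:recursion}
d(P)=\sum_{v\in P}w_P(v)\,d(P-v).
\end{equation}
Suppose $P$ is connected, and let $v$ be a leaf of a spanning tree of its comparability graph. Then $w_P(v)>0$ and $P-v$ is connected, so the term of \eqref{eq:recursion} indexed by $v$ is positive.
\end{proof}

We can now prove the theorem of Liu and Weselcouch, together with its stronger form.

\begin{thm}[{\cite[Theorem 4.19]{LW}}]\label{thm:main}
For a naturally labeled poset $P$ of size $n\geq1$, the following are equivalent:
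\begin{enumerate}
\item[(a)] $P$ is connected;
\item[(b)] $\KP$ is not a linear combination of products $fg$, where $f,g\in\QSym$ are homogeneous of positive degree;
\item[(c)] $\KP$ is irreducible in $\QSym$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\KP$ is a linear combination of such products. Discarding those of degree other than $n$ and applying Lemma~\ref{lem:products} gives $D^{n-1}\KP=0$, so $P$ is not connected by Lemma~\ref{lem:positive}. Thus (a) implies (b). Next, (b) implies (c) because the factors of $\KP$ are homogeneous. Finally, (c) implies (a) by \eqref{eq:union}.
\end{proof}

The coefficient of $x_1^n$ in $\KP$ is $1$, so $\KP$ has no integer factor other than $\pm1$, and the theorem holds with integer coefficients as well. We also recover the factorization that is used in \cite[Section 5]{LW} to distinguish series-parallel posets.

\begin{cor}[{\cite[Corollary 4.20]{LW}}]
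If $P_1,\dots,P_k$ are the connected components of $P$, then $\KP=K_{P_1}(\x)\cdots K_{P_k}(\x)$ is a factorization into irreducible elements of $\QSym$.
\end{cor}

\begin{proof}
Combine \eqref{eq:union} with Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Expanding \eqref{eq:recursion} shows that $d(P)$ counts the orderings of $P$ in which every element after the first is comparable to an earlier one, each weighted by a power of $2$. The zigzag labelings of \cite{LW} are particular orderings of this kind.
\end{remark}

Like the proof in \cite{LW}, this argument does not settle the question of McNamara and Ward for arbitrary labelings, since (a) no longer implies (b) in that setting.

\begin{example}
The Schur function $s_{22}$ is the $(P,\omega)$-partition generating function of a connected labeled poset on the cells of a $2\times2$ square. The Jacobi--Trudi identity writes it as $h_2^2-h_1h_3$, so $D^3s_{22}=0$ by Lemma~\ref{lem:products}.
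\end{example}

\begin{thebibliography}{99}

\bibitem{AS}
P.~Alexandersson and R.~Sulzgruber, \emph{$P$-partitions and $p$-positivity}, Int. Math. Res. Not. IMRN (2021); arXiv:1807.02460.

\bibitem{BIM}
H.~Bachmann, J.-W.~van Ittersum, and N.~Matthes, \emph{Formal multiple Eisenstein series and their derivations}, arXiv:2312.04124.

\bibitem{BDHMN}
C.~Ballantine, Z.~Daugherty, A.~Hicks, S.~Mason, and E.~Niese, \emph{Quasisymmetric power sums}, S\'em. Lothar. Combin. \textbf{80B} (2018), Article 25.

\bibitem{Certik}
M.~\v{C}ert\'ik, \emph{Counting temporal homomorphisms from partially ordered patterns: connected quotients and bounded total cycle rank}, arXiv:2612.06348.

\bibitem{EQ}
B.~Elias and Y.~Qi, \emph{Actions of $\mathfrak{sl}_2$ on algebras appearing in categorification}, arXiv:2103.00048.

\bibitem{GKMK}
D.~Grinberg, N.~Korniichuk, K.~Molokanov, and S.~Khomych, \emph{The diagonal derivative of a skew Schur polynomial}, arXiv:2402.14217.

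\bibitem{HT}
T.~Hasebe and S.~Tsujie, \emph{Order quasisymmetric functions distinguish rooted trees}, J. Algebraic Combin. \textbf{46} (2017); arXiv:1610.03908.

\bibitem{LW}
R.~I.~Liu and M.~Weselcouch, \emph{$P$-partitions and quasisymmetric power sums}, Int. Math. Res. Not. IMRN (2021); arXiv:1903.00551.

\bibitem{MW}
P.~R.~W.~McNamara and R.~E.~Ward, \emph{Equality of $P$-partition generating functions}, Ann. Comb. \textbf{18} (2014), 489--514.

\bibitem{Stanley}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
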